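\documentclass[twoside,a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[top=30mm,right=30mm,bottom=30mm,left=30mm]{geometry}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}

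\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}

\begin{document}

\title{Finite simple quotients of triangle groups:\\ the classification of saturated pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}
Let $T=T_{a,b,c}$ be a hyperbolic triangle group and $X$ an irreducible Dynkin diagram. Larsen, Lubotzky and Marion proved that $T$ is saturated with finite simple quotients of type $X$ unless the pair $(T,X)$ is rigid or belongs to a table of undecided cases, which contains several infinite families. We decide all of these cases. Exactly ten nonrigid pairs fail to be saturated. In particular, every hyperbolic triangle group is saturated with quotients of type $E_6$ and of every type of rank at least $7$. For most pairs we also give an explicit congruence on $q$ under which, in large characteristic, $X(q)$ is a quotient of $T$.

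\section{Introduction}

Fix integers $2\le a\le b\le c$ with $1/a+1/b+1/c<1$, and let
\[
T=T_{a,b,c}=\langle x,y,z: x^a=y^b=z^c=xyz=1\rangle .
\]
It is an old problem to determine the finite simple quotients of this hyperbolic triangle group. The best studied case is $T_{2,3,7}$, whose nontrivial finite quotients are the \emph{Hurwitz groups}; see \cite{Conder}.

For an irreducible Dynkin diagram $X$, write $X(\C)$ for the adjoint simple complex group and $X(q)$ for the untwisted finite simple group of type $X$. We write $C_2$ rather than $B_2$, and $D_r$ only for $r\ge4$. Larsen, Lubotzky and Marion \cite{LLM1} introduced the following notion.

\begin{defn}\label{d:sat}
The group $T$ is \emph{saturated with finite quotients of type $X$} if both of the following hold. There are $p_0$ and $e$ such that $T$ maps onto $X(p^{e\ell})$ for all primes $p>p_0$ and all $\ell\ge1$. For a positive density of primes $p$, it maps onto $X(p^\ell)$ for all $\ell\ge1$.
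\end{defn}

They showed that saturation is equivalent to the existence of a Zariski dense homomorphism $T\to X(\C)$ which is not locally rigid. By deforming the principal homomorphism, they proved it for all pairs $(T,X)$ outside an explicit table \cite[Theorem 1.2]{LLM1}. Their sequel \cite[Theorem 1.1]{LLM2} shortened the table and is, as far as we know, the best result to date. It leaves two kinds of pairs. The \emph{rigid} pairs are known not to be saturated (see also \cite{JLM}). The others are undecided. They involve the types $A_r$ $(3\le r\le19)$, $B_3$, $D_4$, $D_5$, $D_9$ and $E_6$, and infinitely many triples $(a,b,c)$.

Our main result settles every case.

\begin{thm}\label{t:main}
A hyperbolic triangle group $T_{a,b,c}$ is saturated with finite quotients of type $X$ if and only if $X$ and $(a,b,c)$ do not appear together in Table \ref{tab:main}.
\end{thm}

\begin{table}[h]
\caption{The pairs which are not saturated}\label{tab:main}
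\centering
\begin{tabular}{|l|l|l|}
\hline
$X$ & rigid triples & nonrigid triples\\
\hline
$A_1$ & all & \\
$A_2$ & $(2,b,c)$ & \\
$A_3$ & $(2,3,c)$ & $(2,4,5)$, $(2,4,6)$\\
$A_4$ & $(2,3,c)$ & $(2,4,5)$\\
$A_5$ & & $(2,3,7)$, $(2,3,8)$\\
$A_6$ & & $(2,3,7)$\\
$B_3$ & & $(2,3,7)$, $(2,3,8)$, $(3,3,4)$\\
$C_2$ & $(2,3,c)$, $(3,3,c)$ & \\
$D_5$ & & $(2,3,7)$\\
$G_2$ & $(2,4,5)$, $(2,5,5)$ & \\
\hline
\end{tabular}
\end{table}

In \cite[\S3]{LLM1} it is left open whether a nonrigid pair always admits a positive dimensional family of Zariski dense representations. The theorem shows that this fails for exactly ten pairs. Reading the table, we obtain:

\begin{cor}
Every hyperbolic triangle group is saturated with finite quotients of type $X$ if $X$ has rank at least $7$, and also if $X=D_4$ or $E_6$.
\end{cor}

\begin{cor}
The group $T_{2,3,7}$ is saturated with finite quotients of type $X$ if and only if $X\notin\{A_1,\dots,A_6,B_3,C_2,D_5\}$. In particular, for each $n\ge8$ and each sufficiently large prime $p$, infinitely many of the groups $\mathrm{PSL}_n(p^\ell)$ are Hurwitz.
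\end{cor}

The authors of \cite{LLM1} point out that their method gives no value for $p_0$ or $e$. We have nothing to add about $p_0$, but in most cases we can specify $e$. Put $L=\operatorname{lcm}(a,b,c)$.

\begin{thm}\label{t:explicit}
Let $(T,X)$ be a pair not in Table \ref{tab:main} and different from $(T_{2,4,5},E_6)$. If $a=2$, assume that $X$ is not $A_r$ with $r\le19$. Then there is $p_0$ such that $X(q)$ is a quotient of $T$ for every power $q\equiv1\pmod{8L}$ of a prime $p>p_0$. If $T=T_{2,3,7}$, the congruence $q\equiv\pm1\pmod 7$ suffices, so one can take $e=3$.
\end{thm}

We describe the proof and its debts to earlier work. The basic tool is Theorem \ref{t:criterion}: a representation can be deformed to a dense one as soon as the Lie algebra is generated by its irreducible summands with nonzero $H^1$. This rests on the dimension count of \cite{LL,LLM1,LLM2}, but it does not require the image to be dense in a maximal subgroup. For related results on surface groups, see \cite{KP}.

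In \S\ref{s:principal} we apply this criterion to the principal homomorphism. That section is included for completeness. Most of it is in \cite{LLM1,LLM2}, and Alessandrini, Lee and Schaffhauser \cite{ALS} have determined which orbifold Hitchin components contain no Zariski dense representation.

The remaining cases need other components of the representation variety. In type $A$ (\S\ref{s:projective}) we use projective representations, mostly with a multiplier of large order. They exist by the work of Crawley-Boevey and Shaw \cite{CBS} on the Deligne--Simpson problem, and we prove that they have dense deformations. In types $B_3$, $D_r$ and $E_6$ (\S\ref{s:symmetric}) we start inside a symmetric subgroup. The use of $B_k\times B_l\subset D_{k+l+1}$ for this purpose comes from \cite{LLM2}. For $T_{2,3,7}$, the nearest earlier results in types $D_4$ and $E_6$ are those of Malle \cite{Malle} on ${}^3D_4(q)$ and of Pierro \cite{Pierro}, who showed that $E_6(3)$ is Hurwitz.

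The negative results (\S\ref{s:negative}) follow from Scott's inequality. This is a well-established way to show that classical groups are not Hurwitz \cite{DTZ,TV,VZ}, and we claim no novelty for the four nonrigid entries with $(a,b,c)=(2,3,7)$.

\section{Deformation theory of triangle groups}\label{s:deformation}

Throughout, $G=X(\C)$ and $\fg=\Lie G$. We write $\mu_m$ for the group of $m$-th roots of unity, and $\omega=e^{2\pi i/3}$. For a finite dimensional $\C T$-module $V$, put
\[
\nu(V)=\dim V-\dim V^x-\dim V^y-\dim V^z .
\]
This is additive in exact sequences. By Weil \cite{Weil} (see \cite[\S2]{LLM1}), if $V$ and $V^*$ have no nonzero invariants, then
\begin{equation}\label{e:weil}
\dim H^1(T,V)=\nu(V),\qquad \dim Z^1(T,V)=\dim V+\nu(V).
\end{equation}
In particular $\nu(V)\ge0$ for every nontrivial irreducible $V$.

A homomorphism $\rho_0:T\to G$ is \emph{$G$-irreducible} if its image lies in no proper parabolic subgroup. This is an open condition. It is equivalent to the Zariski closure of the image being reductive with finite centralizer, and so to $\fg$ being a direct sum of nontrivial irreducible $T$-modules. By Weil, such a $\rho_0$ is a nonsingular point of $\Hom(T,G)$. It therefore lies on a unique irreducible component $Y(\rho_0)$, which has dimension $\dim G+\nu(\fg)$. The conjugacy classes of the images of $x,y,z$ are constant on $Y(\rho_0)$.

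We call $\rho_0$ \emph{good} if it is $G$-irreducible, $\nu(\fg)>0$, and $Y(\rho_0)$ contains a homomorphism with Zariski dense image. Then \cite[Theorem 4.1]{LLM1} gives:

\begin{thm}\label{t:key}
The group $T$ is saturated with finite quotients of type $X$ if and only if there is a Zariski dense homomorphism $T\to G$ with $\nu(\fg)>0$; equivalently, if and only if there is a good homomorphism $T\to G$.
\end{thm}

Let $H_\rho$ denote the Zariski closure of $\rho(T)$, and let $\fh_\rho$ be its Lie algebra.

\begin{lem}\label{l:generic}
Let $\rho_0$ be $G$-irreducible. There is a Zariski dense subset $D\subset Y(\rho_0)$ of $G$-irreducible homomorphisms such that the groups $H_\rho$, $\rho\in D$, are all conjugate and satisfy $\nu(\fh_\rho)=\nu(\fg)$.
\end{lem}

\begin{proof}
A compact Lie group has only countably many conjugacy classes of closed subgroups \cite{Palais}. Hence $G$ has only countably many classes of reductive subgroups $H$, connected or not. For such an $H$ and an irreducible component $Z$ of $\Hom(T,H)$, consider the $G$-irreducible points of $Y=Y(\rho_0)$ which are conjugate to a point of $Z$ with image dense in $H$. These countably many sets cover a nonempty open subset of $Y$. As $\C$ is uncountable, one of them, say $D$, is Zariski dense in $Y$.

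Since $Z$ is stable under conjugation by $H^\circ$, we have $\dim Y\le\dim Z+\dim G-\dim H$. For $\rho\in D$, (\ref{e:weil}) gives $\dim Z\le\dim H+\nu(\fh_\rho)$. Thus $\nu(\fg)\le\nu(\fh_\rho)$. The opposite inequality holds because $\nu(\fg/\fh_\rho)\ge0$.
\end{proof}

\begin{thm}\label{t:criterion}
Let $\rho_0$ be $G$-irreducible. Suppose that the irreducible submodules $U\subset\fg$ with $\nu(U)>0$ generate $\fg$ as a Lie algebra. Then $\rho_0$ is good.
\end{thm}

\begin{proof}
Clearly $\nu(\fg)>0$. Take $D$ as in Lemma \ref{l:generic}, and let $k$ be the common dimension of the $\fh_\rho$. Consider the pairs $(\rho,\fk)$, where $\rho\in Y(\rho_0)$ and $\fk$ is a $\rho$-stable subalgebra of dimension $k$. They form a closed subset of the product of $Y(\rho_0)$ with a Grassmannian. On this set $\dim\fk^x=\frac1a\sum_{j=1}^a\Tr(x^j|\fk)$ is continuous, hence locally constant, and likewise for $y$ and $z$. So the condition $\nu(\fk)=\nu(\fg)$ defines a closed subset. Its projection to $Y(\rho_0)$ is closed and contains $D$, so it contains $\rho_0$.

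Thus there is a $\rho_0$-stable subalgebra $\fk$ of dimension $k$ with $\nu(\fg/\fk)=0$. All composition factors of $\fg/\fk$ have $\nu\ge0$, hence $\nu=0$. So $\fk$ contains every irreducible $U$ with $\nu(U)>0$. It follows that $\fk=\fg$, and every $\rho\in D$ has dense image.
\end{proof}

\begin{cor}\label{c:symmetric}
Let $\fg=\fk\oplus\fp$ be the decomposition into the $+1$ and $-1$ eigenspaces of an automorphism of order $2$, and let $\rho_0:T\to G$ preserve it. If $\fk$ is a sum of nontrivial irreducible modules, $\fp$ is irreducible and $\nu(\fp)>0$, then $\rho_0$ is good.
\end{cor}

\begin{proof}
The subalgebra $\fp+[\fp,\fp]$ is a nonzero ideal of $\fg$.
\end{proof}

To check irreducibility we will use the following form of Goursat's lemma.

\begin{lem}\label{l:goursat}
Let $T\to S$ and $T\to K$ be Zariski dense homomorphisms to complex linear algebraic groups, with $S$ simple and adjoint. If the $T$-module $\Lie S$ is not a composition factor of $\Lie K$, then $T\to S\times K$ is Zariski dense.
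\end{lem}

\begin{proof}
The closure of the image meets $S$ in a normal subgroup. If this subgroup is trivial, the closure is the graph of a surjection $K\to S$, and $\Lie S$ is a quotient of $\Lie K$.
\end{proof}

\section{Proof of non-saturation}\label{s:negative}

The rigid pairs of Table \ref{tab:main} are those of \cite[Table 2]{LLM2}, and they are not saturated by \cite[\S3]{LLM1}. For the other ten we use Scott's inequality \cite{Scott} in the following form. Let $A,B,C\in\GL(U)$ generate an irreducible group, where $ABC=1$ and $\dim U>1$. Write $m_A(t)=\dim\ker(A-t)$. Then
\begin{equation}\label{e:scott}
m_A(t_1)+m_B(t_2)+m_C(t_3)\le\dim U\qquad\text{whenever } t_1t_2t_3=1 .
\end{equation}

\begin{prop}\label{p:negative}
For the ten nonrigid pairs in Table \ref{tab:main}, there is no Zariski dense $\rho:T\to G$ with $\nu(\fg)>0$.
\end{prop}

\begin{proof}
Suppose that $\rho$ exists. When we list eigenvalues, $[t]^m$ means $t$ with multiplicity $m$.

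\emph{Type $A_{n-1}$.} Lift $\rho(x),\rho(y),\rho(z)$ to $A,B,C\in\GL_n(\C)$ with $ABC=1$. We have
\begin{equation}\label{e:nuA}
\nu(\fg)=n^2+2-\sum m^2,
\end{equation}
where $m$ runs over the multiplicities of the eigenvalues of the three matrices. This number is even, so $\sum m^2\le n^2$. In each of our six cases, $n^2$ is the least possible value of $\sum m^2$. So each matrix has multiplicities as nearly equal as possible. Thus $C$ has simple spectrum, and we can scale $A$ and $B$ to have the eigenvalues shown in Table \ref{tab:scott} (see \S\ref{s:tables}).

If $n=5$ or $7$, then $c=n$ and $\det C=1$, so the spectrum of $C$ is $\mu_n$.

If $n=4$ or $6$, then $c=n+1$ or $n+2$. The spectrum of $C$ is a coset of $\mu_c$ with one element $u$, or two elements $u,v$, removed. Put $\epsilon=u^2$ or $uv$ accordingly. The involution $t\mapsto\epsilon/t$ preserves the spectrum. Either it has no fixed point there, and $\det C=\epsilon^{n/2}$, or it has two, and $\det C=-\epsilon^{n/2}$. In the first case $\epsilon$ has multiplicity $n/2$ on $\Lambda^2\C^n$. In the second it has multiplicity $n/2+1$ on $S^2\C^n$. Also $\det C=-1$ if $n=4$, and $\det C=1$ if $n=6$.

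For each possibility, Table \ref{tab:scott} gives a module $U$, irreducible because $\rho$ is dense, on which (\ref{e:scott}) fails.

\emph{Type $B_3$.} A semisimple element of $\SO_N$ with multiplicities $m(t)$ has a centralizer of dimension
\begin{equation}\label{e:cent}
\binom{m(1)}2+\binom{m(-1)}2+\frac12\sum_{t\ne\pm1}m(t)^2 .
\end{equation}
In $\SO_7$ this is odd. For elements of order dividing $2,3,4,7,8$, its minimum is $9,7,5,3,3$ respectively. For each of our three triples the minima add up to $19$, and $\dim\fg=21$, so all of them are attained.

Hence a generator of order $2$ has eigenvalues $[1]^3,[-1]^4$, and one of order $3$ has eigenvalues $[1]^3,[\omega]^2,[\bar\omega]^2$. If $c=7$ or $8$, then (\ref{e:scott}) on $\C^7$ with $(t_1,t_2,t_3)=(-1,1,-1)$ shows that $-1$ is not an eigenvalue of $z$. So $z$ has eigenvalues $\zeta^j$, $|j|\le3$, where $\zeta=e^{2\pi i/c}$. If $c=4$, the minimum is attained for $(m(1),m(-1),m(i))=(1,2,2)$ and $(3,2,1)$, and the latter contradicts (\ref{e:scott}) on $\C^7$.

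In every case, each generator has eigenvalues $1,s_1^{\pm1},s_2^{\pm1},s_3^{\pm1}$ with $s_1s_2s_3=1$. So it has a lift which acts on the $8$-dimensional spin module with eigenvalues $1,1,s_1^{\pm1},s_2^{\pm1},s_3^{\pm1}$. For the generator of order $2$ or $4$, both lifts have these eigenvalues, so we can choose the three lifts to have product $1$. Their fixed spaces have dimensions $4,4,2$, contrary to (\ref{e:scott}).

\emph{Type $D_5$.} Choose lifts $A,B,C\in\SO_{10}$ with $ABC=B^3=C^7=1$ and $A^2=\pm1$. By (\ref{e:cent}), their centralizers have odd dimensions, at least $21,15,7$. As $\dim\fg=45$, equality holds. This forces $A^2=1$ with multiplicities $6$ and $4$, $m_B(1)=4$ and $m_C(1)=2$. The fixed space of an element on $S^2\C^{10}$ is larger than that on $\Lambda^2\C^{10}$ by $m(1)+m(-1)$. So on the irreducible module $S^2\C^{10}/\C$, of dimension $54$, the fixed spaces have dimensions $30,18,8$. This contradicts (\ref{e:scott}).
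\end{proof}

\section{Deformations and fields of definition}\label{s:fields}

Let $\cG$ be the split simply connected Chevalley group scheme of type $X$, and let $K\subset\C$ be a number field. Say that $\rho_0$ is \emph{rational over $K$} if $(\rho_0(x),\rho_0(y))$ has a lift to $\cG(\C)^2$ which every automorphism of $\C$ over $K$ carries to a conjugate pair.

\begin{prop}\label{p:field}
Let $\rho_0$ be good and rational over $K$. There is $p_0$ such that $X(q)$ is a quotient of $T$ whenever $q$ is a power of a prime $p>p_0$ and there is a ring homomorphism $\cO_K\to\F_q$.
\end{prop}

\begin{proof}
The preimage of $\Hom(T,G)$ in $\cG^2$ is defined over $\Q$ and is finite \'etale over $\Hom(T,G)$. So the given lift lies on a unique irreducible component $\tilde Y$, and $\tilde Y$ maps onto $Y(\rho_0)$. It is stable under conjugation, hence under $\operatorname{Aut}(\C/K)$. Thus $\tilde Y$ is a geometrically irreducible variety over $K$. Let $F$ be its function field and $d$ its dimension.

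The generic pair generates a subgroup $\Lambda\subset\cG(F)$. Since $\rho_0$ is good, $\Lambda$ is Zariski dense and its adjoint traces are not all constant on $\tilde Y$; see the proof of \cite[Theorem 4.1]{LLM1}. As in that proof, we apply Weisfeiler's theorem \cite[Theorem 1.1]{Weisfeiler}. It gives a finitely generated ring $R\subset F$ whose fraction field is generated by these traces, a group scheme $\cH$ over $R$ with $\cH_F\cong\cG_F$, and a finite index subgroup of $\Lambda$ which lies in $\cH(R)$ and maps onto $\cH(\F_q)$ under every surjection $R\to\F_q$. Fix a nonconstant $\tau\in R$.

Choose a finitely generated $\cO_K$-algebra $R'\supset R$ with fraction field $F$, such that $\Lambda\subset\cG(R')$ and the isomorphism $\cH_F\cong\cG_F$ is defined over $R'$. For $p$ large, the fibre of $\operatorname{Spec}R'$ over $\cO_K\to\F_q$ is geometrically irreducible of dimension $d$, and $\tau$ is nonconstant on it. By the Lang--Weil estimate it has $q^d+O(q^{d-1/2})$ points over $\F_q$. At only $O(q^{d-1/2})$ of them does $\tau$ lie in a proper subfield. The implied constants do not depend on $q$. So for $p$ large some homomorphism $R'\to\F_q$ is surjective on $R$, and it maps $\Lambda$ onto $\cG(\F_q)$. The two generators satisfy the relations of $T$ modulo the centre.
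\end{proof}

\section{Deformations of the principal homomorphism}\label{s:principal}

Let $\sigma:T\to\PGL_2(\C)$ be the Fuchsian embedding, and let $V_k=S^k\C^2$. Through $\sigma$, each $V_{2j}$ is an irreducible orthogonal $T$-module, and
\[
\nu(V_{2j})=2f(j),\qquad f(j)=j-1-\lfloor j/a\rfloor-\lfloor j/b\rfloor-\lfloor j/c\rfloor .
\]
Thus $f(j)\ge0$ for $j\ge1$. As $f(j)$ is nondecreasing in $a,b,c$, the following need only be checked on the minimal triples concerned:
\begin{equation}\label{e:f}
f(3)>0 \text{ if } b\ge4;\qquad f(5)>0 \text{ if } (a,c)\ne(2,5);\qquad f(11)>0\text{ always}.
\end{equation}
In particular $f(3)+f(5)>0$ always. In the same way, $f(j_0)>0$ for the even number $j_0$ given in Table \ref{tab:typeA}.

Let $\rho_0^G$ be the composite of $\sigma$ with the principal homomorphism $\PGL_2\to G$. Under $\rho_0^G$ we have $\fg=\bigoplus V_{2j}$, where $j$ runs over the exponents of $X$. So $\rho_0^G$ is $G$-irreducible.

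\begin{prop}\label{p:principal}
The homomorphism $\rho_0^G$ is good in the following cases:
\begin{enumerate}[(i)]
\item $X=B_r$ $(r\ge4)$, $C_r$ $(r\ge3)$, $F_4$, $E_7$ or $E_8$;
\item $X=C_2$ or $B_3$, and $b\ge4$;
\item $X=G_2$ and $(a,c)\ne(2,5)$;
\item $X=A_r$ and $r\ge j_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\fs$ be the principal $\mathfrak{sl}_2$, and let $\fk$ be generated by the summands $V_{2j}$ with $f(j)>0$. In each case there is such a summand with $j>1$. Since $\fs$ normalizes $\fk$ and $\fg$ is simple, Theorem \ref{t:criterion} reduces us to showing that $\fk+\fs=\fg$.

We use Dynkin's list \cite{Dynkin} of the proper subalgebras containing $\fs$. In type $A_r$ they preserve a nondegenerate bilinear form, so they contain $V_{2j}$ only for odd $j$; but $\fk\supset V_{2j_0}$. In type $B_3$ they lie in $G_2$, whose exponents are $1$ and $5$; but $\fk\supset V_6$. In the other types listed, $\fs$ is maximal.
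\end{proof}

\section{Deformations of projective representations}\label{s:projective}

In this section $a=2$ and $G=\PGL_n(\C)$. The values of $n$ still to be treated are in the last column of Table \ref{tab:typeA}.

Given $\rho:T\to G$, let $A,B,C\in\GL_n(\C)$ be lifts of $\rho(x),\rho(y),\rho(z)$. The scalar
\[
\theta=(ABC)^LA^{-L}B^{-L}C^{-L}
\]
does not depend on the lifts; we call it the \emph{multiplier} of $\rho$. It belongs to every subgroup of $\GL_n(\C)$ whose image contains $\rho(T)$. Hence $\theta^n=1$, and $\theta$ is constant on each component of $\Hom(T,G)$. Also $\theta^2=1$ if $\rho(T)$ preserves a nondegenerate bilinear form up to scalars.

In (\ref{e:nuA}) the three matrices contribute at least $n^2/2$, $\max(n,n^2/b)$ and $n$ to $\sum m^2$. Therefore
\begin{equation}\label{e:small}
\nu(\fg)>0\ \text{ implies }\ n\ge4,\ \text{ and }\ n\ge6\ \text{ if }\ b=3 .
\end{equation}
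If $b=3$ and $n=6$, it also implies that $B$ has multiplicities $(2,2,2)$.

We need a standard consequence of Clifford theory.

\begin{lem}\label{l:clifford}
Let $H$ be a proper, infinite, irreducible closed subgroup of $\PGL(V)$, where $\dim V=n$. Then one of the following holds:
\begin{enumerate}[(1)]
\item $H$ preserves a nondegenerate bilinear form up to scalars;
\item $H$ permutes transitively the summands of a decomposition $V=W_1\oplus\dots\oplus W_d$, $d\ge2$;
\item $H\subset\PGL(W_1)\times\PGL(W_2)$, where $V=W_1\otimes W_2$ and $\dim W_i\ge2$;
\item $H\subset\PGL_k\wr S_d$ permutes transitively the factors of $V=(\C^k)^{\otimes d}$, where $k\ge3$ and $d\ge2$;
\item $H$ is connected and simple, and $V$ is not self-dual for its simply connected cover.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K$ be the identity component of the preimage of $H$ in $\SL(V)$. It is reductive and not scalar. If $V|_K$ is not isotypic we get (2), and if it is isotypic and reducible we get (3). If it is irreducible and self-dual we get (1). Otherwise $V$ is a tensor product of modules for the simple factors of $K$. If there are several factors we get (3) or (4). If there is one, the outer automorphism of $K$ takes $V$ to $V^*\not\cong V$. So $H$ induces inner automorphisms of $K$, and (5) follows from Schur's lemma.
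\end{proof}

Call a semisimple matrix $C$ \emph{aperiodic} if the multiplicities of its eigenvalues have greatest common divisor $1$, and $C$ is not conjugate to $tC$ for any scalar $t\ne1$.

\begin{prop}\label{p:dense}
Let $n\le14$, or let $b=3$ and $n\le20$. Let $\rho_0:T\to\PGL_n(\C)$ be irreducible, with $\nu(\fg)>0$ and $C$ aperiodic. Assume one of the following:
\begin{enumerate}[(a)]
\item $\theta$ has order $n$.
\item $n\in\{4,6,8,9,12\}$, and either $\theta^2\ne1$ or $C^{-1}$ is not conjugate to a scalar multiple of $C$. If $n=9$, then also $b=3$ and $A$ has multiplicities $(5,4)$.
\end{enumerate}
Then $\rho_0$ is good.
\end{prop}

\begin{proof}
Take $\rho\in D$ as in Lemma \ref{l:generic}. It satisfies the same hypotheses as $\rho_0$. Put $H=H_\rho$ and $\fh=\fh_\rho$. As $\nu(\fh)=\nu(\fg)>0$, the group $H$ is infinite, and every submodule between $\fh$ and $\fg$ has the same value of $\nu$. Put
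\[
N=\nu(\End V)=\nu(\fg)-2,
\]
an even nonnegative integer. We must exclude the five cases of Lemma \ref{l:clifford}. Case (1) contradicts both (a) and (b).

In case (2), let $\fl=\bigoplus\End W_i$. Then $\fh\subset\fl/\C$, so $\nu(\fl)=N$. Choose $A,B,C$ of finite order, and let $g$ be a power of one of them. Let $\tau_i$ be the trace of $g$ on $W_i$ if $gW_i=W_i$, and $0$ otherwise. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:cs}
\Tr(g|\fl)=\sum_i|\tau_i|^2\ge\frac1d\,|\Tr g|^2=\frac1d\Tr(g|\End V).
\end{equation}
Averaging over the three cyclic groups, and using $\dim\fl=n^2/d$, we get $\nu(\fl)\le N/d$. So $N=0$, and for every power of $C$ all the $\tau_i$ are equal. Let $k$ be the order of the permutation induced by $C$. If $k>1$, then $\Tr C^j=0$ whenever $k\nmid j$, so $C$ is conjugate to $e^{2\pi i/k}C$. If $k=1$, then $C$ has the same spectrum on each $W_i$, so $d$ divides its multiplicities. Both contradict aperiodicity.

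In case (3), put $n_i=\dim W_i$ and $N_i=\nu(\End W_i)$. The $N_i$ are even. Since $\fh\subset\mathfrak{sl}(W_1)\oplus\mathfrak{sl}(W_2)$, we have
\begin{equation}\label{e:tensor}
N=N_1+N_2+2 .
\end{equation}
For $g=g_1\otimes g_2$ with $g_1,g_2$ of finite order, $|\Tr g_1|^2\ge|\Tr g|^2/n_2^2$. Equality holds only if $\Tr g=0$ or $g_2$ is scalar. Averaging gives $N_1\le N/n_2^2$. This inequality is strict: otherwise the argument of case (2), with $k$ the order of the image of $C$ in $\PGL(W_2)$, contradicts aperiodicity. Thus $N_1,N_2<N/4$. Then (\ref{e:tensor}) gives $N<4$, and it is impossible for $N=0$. So $N=2$ and $N_1=N_2=0$. Applying (\ref{e:small}) to $W_1$ and $W_2$, we find $n\ge16$, and $n\ge36$ if $b=3$. This contradicts our bound on $n$.

In case (4), $\theta^k=1$, so (a) fails. Under (b) we have $n=9$ and $d=2$. As $y$ has order $3$, the element $x$ interchanges the two factors. Then $A$ is conjugate to a scalar multiple of the flip, which has multiplicities $(6,3)$. This contradicts (b).

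In case (5), $H$ is of type $A_{m-1}$ with $m<n$, or of type $D_r$ or $E_6$ with $n\ge16$. The centre of its simply connected cover has order less than $n$, so (a) fails. For $n\le12$, such a module exists only if $n=10$, or if $n=6$ and $H=\PGL_3$. In the latter case $\nu(\fh)\le0$ by (\ref{e:small}), a contradiction.
\end{proof}

We turn to existence. Take three semisimple conjugacy classes in $\GL_n(\C)$, and let $\xi_{i1},\dots,\xi_{iw_i}$ be the distinct eigenvalues of the $i$-th class. Form the star-shaped graph with a central vertex and three arms of $w_i-1$ vertices. An element $\beta$ of its root lattice corresponds to a family of integers $m_{ij}$ $(1\le j\le w_i)$ such that $\rk\beta=\sum_jm_{ij}$ is independent of $i$. Here $\rk\beta$ is the coordinate at the centre, and the $m_{ij}$ are the successive differences along the $i$-th arm. Put
\[
\nu(\beta)=(\rk\beta)^2+2-\sum m_{ij}^2=2-(\beta,\beta),\qquad \xi^\beta=\prod\xi_{ij}^{m_{ij}} .
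\]
Real roots have $\nu=0$ and imaginary roots have $\nu>0$. Let $\alpha$ be given by the multiplicities of the three classes.

\begin{thm}[{\cite[Theorem 1.1]{CBS}}]\label{t:cbs}
Suppose that $\alpha$ is a positive root with $\xi^\alpha=1$. Suppose also that $\nu(\alpha)>\sum\nu(\beta_k)$ for every decomposition $\alpha=\sum\beta_k$ into at least two positive roots with all $\xi^{\beta_k}=1$. Then there is an irreducible triple in the given classes with product $1$.
\end{thm}

We always have $(w_1,w_2,w_3)\le(2,3,7)$ or $(2,4,5)$. The graph is then of finite, affine or hyperbolic type, so $\alpha$ is a root as soon as $\nu(\alpha)\ge0$ \cite[Proposition 5.10]{Kac}. Our classes will have scalar $a$-th, $b$-th and $c$-th powers. They therefore determine the multiplier $\theta$ of any solution, and $(\xi^\beta)^L=\theta^{-\rk\beta}$. For a root $\beta$ of rank $0$, the number $\xi^\beta$ is a ratio of two distinct eigenvalues. Hence, in any decomposition as in the theorem,
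\begin{equation}\label{e:rank}
0<\rk\beta_k<n,\quad\text{and the order of $\theta$ divides }\rk\beta_k .
\end{equation}
The bounds in (\ref{e:small}), and the sentence after it, apply equally to positive imaginary roots.

\begin{thm}\label{t:typeA}
Let $n$ be as in the last column of Table \ref{tab:typeA}. If $b\ge5$, assume $c\ge7$. Then there is a good homomorphism $T\to\PGL_n(\C)$.
\end{thm}

\begin{proof}
We choose classes of matrices with $A^2=B^b=C^c=1$, and a scalar $\lambda$ with $\lambda^n=\det A\det B\det C$. We then apply Theorem \ref{t:cbs} to the classes of $A$, $B$ and $\lambda^{-1}C$, and Proposition \ref{p:dense} to the resulting homomorphism. Put $\zeta=e^{2\pi i/c}$.

Suppose first that $n=4$, or that $n=6$ and $b=3$. Then $c\ge n+3$. Give $A$ the multiplicities $(n/2,n/2)$, and $B$ the multiplicities $(1,1,1,1)$ or $(2,2,2)$ respectively. Let $C$ have the eigenvalues $\zeta^j$ for $j\in\{0,1,\dots,n-2,n\}$. Then $\nu(\alpha)=2$, and no imaginary root has smaller rank, so Theorem \ref{t:cbs} applies. In $\Z/c\Z$ the chosen set consists of two runs of different lengths, separated by two gaps of different lengths. No reflection and no nontrivial rotation preserves it. So Proposition \ref{p:dense}(b) applies.

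In the remaining cases $b=3$ or $4$. Put $c_0=7$ or $5$ respectively, so that $c\ge c_0$ and $n\ge c_0$.

\emph{The multiplicities.} Start from the partitions of $n$ into $2$, $b$ and $c_0$ parts which are as nearly equal as possible. They occur for the principal homomorphism of $T_{2,b,c_0}$, so they give $\nu(\alpha)=2\sum_{j=1}^{n-1}f(j)$, with $f$ computed for $(2,b,c_0)$. The first two nonzero terms are $f(5)=f(11)=1$ if $b=3$, and $f(3)=f(7)=1$ if $b=4$. In the following cases the indicated partition has all parts equal, and we replace two parts $k,k$ by $k+1,k-1$:
\begin{itemize}
\item $b=3$: that of $A$ if $n=16,20$; that of $B$ if $n=12,15,18$; that of $C$ if $n=14$.
\item $b=4$: that of $B$ if $n=8,12$; that of $C$ if $n=10$.
\end{itemize}
This lowers $\nu(\alpha)$ by $2$, and it remains positive. So $\alpha$ is a root.

\emph{The eigenvalues.} For $m=2,b,c$, assign the parts in nonincreasing order to $1,\eta,\eta^2,\dots$, where $\eta=e^{2\pi i/m}$. We allow one \emph{adjustment} in each of $B$ and $C$. If the parts are not all equal, two adjacent ones differ by $1$, and we may interchange them. If the parts for $C$ are all equal, then $n=c_0<c$, and we may replace the eigenvalue $\zeta^{n-1}$ by $\zeta^n$. An adjustment multiplies the determinant by $\eta$.

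With or without adjustment, $C$ is aperiodic. Indeed, its multiplicities have greatest common divisor $1$. If $c=c_0$, they form a nonconstant function on a group of prime order. If $c>c_0$, the spectrum is a proper run in $\mu_c$, or two runs of different lengths.

\emph{The multiplier.} Write $\det A\det B\det C=e^{2\pi iu/L}$, and take $\lambda=e^{2\pi iu/(nL)}$. Then $\theta=e^{2\pi iu/n}$. We may change $u$ by any multiple of $L$, so only the primes dividing both $n$ and $L$ can prevent $\theta$ from having order $n$. Adjusting $B$ adds $L/b$ to $u$, and adjusting $C$ adds $L/c$. We make $u$ prime to each such prime as follows.
\begin{itemize}
\item For $(2,4,5)$ and $(2,4,6)$, use $B$ for the prime $2$, and $C$ for the prime $5$ or $3$.
\item For $(2,4,c)$ with $c\ge7$, use $C$ for the odd prime dividing $n\in\{5,6\}$.
\item For $(2,3,7)$, use $C$ for the prime $7$, and use $B$ for the prime $3$ unless $n=9$. If $n$ is even and $n\ne8,12$, then $\det A=-1$, so $u$ is odd.
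\item For $(2,3,8)$, use $C$ for the prime $2$, and use $B$ for the prime $3$ unless $n=9$.
\item For $(2,3,c)$ with $c\ge9$, where $n\in\{7,8\}$, use $C$ unless $n=8$ and $c$ is odd.
\end{itemize}
Where several primes occur, the adjustment used for one does not change $u$ modulo the others. If we obtain $\theta$ of order $n$, then (\ref{e:rank}) shows that there are no decompositions to consider, and Proposition \ref{p:dense}(a) finishes the proof.

Four cases are left. If $4\nmid L$ we can arrange that $4\nmid u$, and similarly for $9$. So we can arrange the following:
\begin{enumerate}[(i)]
\item $b=4$, $n=6$, and the order of $\theta$ is divisible by $3$;
\item $b=3$, $n=8$, $c$ is odd, and $\theta$ has order $4$;
\item $b=3$, $n=9$, $c\in\{7,8\}$, and $\theta$ has order $3$;
\item $b=3$, $n=12$, $c=7$, and $\theta$ has order $6$.
\end{enumerate}
In each of them $\nu(\alpha)=2$, so we must check that no $\beta_k$ is imaginary. By (\ref{e:rank}) and (\ref{e:small}), an imaginary $\beta_k$ could occur only in (iii) or (iv), with rank $6$ and multiplicities $(2,2,2)$ for $B$. Then $\xi^{\beta_k}=1$ gives $\lambda^6\in\mu_{2c}$. As $3\nmid c$ and $3\mid L$, the order of $\theta=\lambda^L$ would be prime to $3$, which is false. So Theorem \ref{t:cbs} and Proposition \ref{p:dense}(b) apply.
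\end{proof}

\begin{remk}\label{r:six}
For $T_{2,4,5}$ and $n=6$, the argument in case (i) applies to any three classes with multiplicities $(3,3)$, $(2,2,1,1)$, $(2,1,1,1,1)$ and scalar second, fourth and fifth powers, provided that $\xi^\alpha=1$ and $3$ divides the order of $\theta$.
\end{remk}

\section{Deformations from symmetric subgroups}\label{s:symmetric}

We now apply Corollary \ref{c:symmetric}. For an orthogonal direct sum $U\oplus U'$, we use the decomposition of $\mathfrak{so}(U\oplus U')$ with
\[
\fk=\Lambda^2U\oplus\Lambda^2U',\qquad \fp=U\otimes U' .
\]

\begin{prop}\label{p:D}
There is a good homomorphism $T\to D_r(\C)$ if $r\ge6$, or if $r\in\{4,5\}$ and $b\ge4$.
\end{prop}

\begin{proof}
Put $l=\max(4,\lceil r/2\rceil)$ if $r\ge6$, and $l=3$ otherwise. Put $k=r-1-l$, so that $k\ge0$ and $1\le l-k\le3$. Let $\rho_0$ be given by $V_{2k}\oplus V_{2l}$. Then $\fp=\bigoplus_{j=l-k}^{r-1}V_{2j}$. So $\rho_0$ is $G$-irreducible, and $\nu(\fp)>0$ by (\ref{e:f}).

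By Proposition \ref{p:principal} we can deform $V_{2l}$ to a module $U'$ on which $T$ has dense image in $\SO_{2l+1}$. Then $V_{2k}\oplus U'$ gives a point $\rho_1\in Y(\rho_0)$ with the same value of $\nu(\fp)$. For $\rho_1$ the module $\fp$ is irreducible, by Lemma \ref{l:goursat}. So $\rho_1$ is good, and hence so is $\rho_0$.
\end{proof}

\begin{prop}\label{p:E6}
For every $T$ there is a good homomorphism $T\to E_6(\C)$.
\end{prop}

\begin{proof}
Suppose first that $T\ne T_{2,4,5}$. We use the symmetric subgroup $\mathrm{PSp}_8$, for which $\fp=\Lambda^4\C^8/\Lambda^2\C^8$ is irreducible of dimension $42$. Let $\rho_0$ come from the principal homomorphism of $\mathrm{PSp}_8$. Then
\[
\fp=V_{16}\oplus V_{10}\oplus V_8\oplus V_4 .
\]
So $\rho_0$ is $G$-irreducible. Also $\nu(\fp)>0$, since $f(4)>0$ for $(2,5,5)$ and $f(5)>0$ for the other triples. By Proposition \ref{p:principal}, $Y(\rho_0)$ contains a point with image dense in $\mathrm{PSp}_8$. That point is good by Corollary \ref{c:symmetric}, and hence so is $\rho_0$.

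Now let $T=T_{2,4,5}$. We use the symmetric subgroup of type $A_1\times A_5$, for which $\fp=\C^2\otimes\Lambda^3\C^6$. It is the quotient of $\SL_2\times\SL_6$ by the central elements $(s,t)$ with $st^3=1$. Lift $\sigma(x),\sigma(y),\sigma(z)$ to $A_0,B_0,C_0\in\SL_2(\C)$ with product $1$.

Remark \ref{r:six} applies to the classes of $S^5A_0$, $S^5B_0$ and $\bar\omega S^5C_0$, since their multiplier is $\pm\omega^{20}$. It gives a good homomorphism to $\PGL_6$. Join this to a dense one by a path in its component, and lift the path to $\SL_6$. We obtain $A,B,C$ conjugate to $S^5A_0,S^5B_0,S^5C_0$, with $ABC=\omega$, generating a Zariski dense subgroup of $\SL_6$.

The elements $(-1,-1)$ and $(1,\omega)$ are trivial in $G$. So $(A_0,A)$, $(B_0,B)$, $(C_0,C)$ define a homomorphism $T\to G$. By Lemma \ref{l:goursat}, $\fp$ is irreducible. The number $\nu(\fp)$ depends only on the three conjugacy classes, so it can be computed on
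\[
V_1\otimes\Lambda^3V_5=V_1\otimes(V_9\oplus V_5\oplus V_3)=V_{10}\oplus V_8\oplus V_6\oplus V_4\oplus V_4\oplus V_2 .
\]
Thus $\nu(\fp)\ge2f(3)>0$, and Corollary \ref{c:symmetric} applies.
\end{proof}

\begin{prop}\label{p:A3}
If $(a,b,c)=(2,5,5)$, $(2,5,6)$ or $(2,6,6)$, there is a good homomorphism $T\to A_3(\C)=\mathrm{PSO}_6(\C)$.
\end{prop}

\begin{proof}
Let $U=V_2$. Let $U'$ be an irreducible representation in $\SO_3$ in which $y$ and $z$ have eigenvalues $1,e^{\pm4\pi i/b}$ and $1,e^{\pm4\pi i/c}$. For the three triples we can take, respectively, a Galois conjugate of $V_2$, a representation of $\mathrm{Alt}_5$, and a representation of $\mathrm{Alt}_4$. By Lemma \ref{l:goursat}, $\fp$ is irreducible, and $\nu(\fp)=9-5-1-1=2$.
\end{proof}

It remains to treat $B_3$, $D_4$ and $D_5$ when $b=3$.

\begin{prop}\label{p:23c}
There is a good homomorphism $T_{2,3,c}\to X(\C)$ in the following cases:
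\begin{enumerate}[(i)]
\item $X=D_4$, $c\ge7$, $c\ne18$;
\item $X=D_5$, $c\ge9$, $c\ne24$;
\item $X=B_3$, $c\ge9$, $c\ne36$;
\item $X=D_5$, $c=8$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\eta=e^{\pi i/c}$ and $\zeta=\eta^2$. Let $j$ be such that the order $m$ of $\zeta^j$ is not $1$, $2$ or $6$. Let $W(j)$ be $\C^2$, with $x,y,z$ acting by matrices in $\SL_2(\C)$ with product $1$ and traces $0$, $-1$, $\eta^j+\eta^{-j}$. This defines a homomorphism $T\to\PGL_2(\C)$. Its image is $\mathrm{Alt}_4$, $\mathrm{Sym}_4$ or $\mathrm{Alt}_5$ if $m=3,4,5$, and is Galois conjugate to the Fuchsian group $T_{2,3,m}$ if $m\ge7$. So its adjoint module $R(j)$ is irreducible. On $R(j)$ the generators have eigenvalues $(1,-1,-1)$, $(1,\omega,\bar\omega)$ and $(1,\zeta^j,\zeta^{-j})$. Note that $R(1)=V_2$.

Put $Q(j,k)=W(j)\otimes W(k)$, an orthogonal space of dimension $4$. On it $x$ has eigenvalues $1,1,-1,-1$, the element $y$ has order $3$, and $z$ has eigenvalues $\eta^{\pm j\pm k}$. We have $\Lambda^2Q(j,k)=R(j)\oplus R(k)$ and
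\[
\End Q(j,k)=(\C\oplus R(j))\otimes(\C\oplus R(k)).
\]
So the semisimple module $Q(j,k)$ is irreducible if $j\not\equiv\pm k\pmod c$.

(i) Take $U=R(3)$ and $U'=V_4$. Since $R(3)\not\cong R(1)$, Lemma \ref{l:goursat} shows that $\fp$ is irreducible. The only eigenvalue of $z$ common to $U$ and $U'$ is $1$, so $\nu(\fp)=15-7-5-1=2$.

(ii) Take $U=R(4)$ and $U'=V_6$. In the same way $\fp$ is irreducible, and $\nu(\fp)=21-11-7-1=2$.

(iii) Take $U=R(1)$. Take $U'=Q(2,6)$ if $c\ne12$, and $U'=Q(3,7)$ if $c=12$. The three modules $R(j)$ involved are defined and pairwise nonisomorphic. So $U'$ is an irreducible $T$-module, and $\fp$ is irreducible by Lemma \ref{l:goursat}. The eigenvalues of $z$ on $U'$ are $\zeta^{\pm2},\zeta^{\pm4}$, or $\zeta^{\pm2},\zeta^{\pm5}$ if $c=12$. None occurs on $U$, so $\nu(\fp)=12-6-4-0=2$.

(iv) We first construct a dense homomorphism $T_{2,3,8}\to\PGL_4(\C)$. Put $\xi=e^{2\pi i/32}$, and consider the classes in $\SL_4(\C)$ with eigenvalues
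\[
(1,1,-1,-1),\qquad(1,1,\omega,\bar\omega),\qquad(\xi,\xi^5,\xi^9,\xi^{17}).
\]
Here $\nu(\alpha)=0$ and $\theta$ has order $4$. By Theorem \ref{t:cbs} and (\ref{e:rank}), they contain an irreducible triple $A,B,C$ with product $1$. Let $H$ be the Zariski closure of the group it generates in $\PGL_4(\C)$.

Write the twelve eigenvalues as $e^{2\pi is}$ with $0\le s<1$. Then $\sum s=3$. If $\langle A,B,C\rangle$ were finite, it would define a Galois cover of the projective line. By the Chevalley--Weil formula \cite{CW}, one of $\C^4$ and its dual would occur in the holomorphic differentials with multiplicity $\sum s-4=-1$. So $H$ is infinite.

We apply Lemma \ref{l:clifford}. Cases (1) and (3) would give $\theta^2=1$, and cases (4) and (5) do not occur for $n=4$. In case (2), $z$ fixes a summand, because $\Tr C=\xi^5+\xi^9\ne0$. If $d=2$, then $y$ and $z$ both fix the two summands. If $d=4$, then $z$ induces a permutation of order at most $2$, so the permutation group is a quotient of $\mathrm{Sym}_3$. Neither action is transitive. Hence $H=\PGL_4(\C)$.

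Now take $U=Q(1,2)$ and $U'=\Lambda^2\C^4$. The eigenvalues of $z$ are $\eta^{\pm1},\eta^{\pm3}$ on $U$, and $\eta^{\pm3},\eta^{\pm5},\eta^{\pm7}$ on $U'$. On both spaces $x^2=y^3=1$ and $z^8=-1$, so we have a homomorphism $T\to\mathrm{PSO}_{10}(\C)$. Here $\fk=R(1)\oplus R(2)\oplus\mathfrak{sl}_4$. By Lemma \ref{l:goursat} with $S=\PGL_4$, the module $\fp$ is irreducible, and $\nu(\fp)=24-12-8-2=2$.

In all four cases Corollary \ref{c:symmetric} applies.
\end{proof}

We can now assemble the two theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{t:main}]
We use Theorem \ref{t:key}. The pairs in Table \ref{tab:main} are not saturated, by \S\ref{s:negative}. Consider a pair not in the table. Type $A$ is covered by Proposition \ref{p:principal}, Theorem \ref{t:typeA} and Proposition \ref{p:A3}. Propositions \ref{p:principal}, \ref{p:D} and \ref{p:E6} cover every other type, except for $B_3$, $D_4$ and $D_5$ with $b=3$.

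Proposition \ref{p:23c} treats these three types for $T_{2,3,c}$, apart from one of the values $c=18,24,36$ in each. For these values, use the surjections onto $T_{2,3,9}$, $T_{2,3,12}$ and $T_{2,3,9}$ respectively. Finally, $T_{3,3,c}$ has index $2$ in $T_{2,3,2c}$, so it maps onto every nonabelian simple quotient of that group. This gives $D_4$ and $D_5$ for $c\ge4$, and $B_3$ for $c\ge5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:explicit}]
Under the hypotheses, the preceding proof uses only Propositions \ref{p:principal}, \ref{p:D}, \ref{p:23c} and the first half of Proposition \ref{p:E6}. In each of them a good $\rho_0$ is the image of a pair in a product of groups $\SL_2$ under a homomorphism to $\cG$. In Proposition \ref{p:23c}(iv) there is also a factor $\SL_4$. This homomorphism can be taken to be defined over $\Q$. That is true up to conjugacy of every homomorphism $\SL_2\to\cG$. In Proposition \ref{p:23c}, the invariant forms on $U$ and $U'$ are split over $\Q$ and can be scaled so that their sum is split.

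An irreducible pair $(A,B)$ in $\SL_2(\C)$ is determined up to conjugacy by the traces of $A$, $B$ and $AB$. The triple in $\SL_4(\C)$ has $\nu(\alpha)=0$, so it is determined up to conjugacy by its three classes \cite[Theorem 1.1.2]{Katz}. Hence $\rho_0$ is rational over $\Q(\mu_{2L})$, or over $\Q(\mu_{96})$ in Proposition \ref{p:23c}(iv). After the two reductions at the end of the preceding proof, the field needed lies in $\Q(\mu_{8L})$, where $L$ now refers to the given group $T$. For $T_{2,3,7}$ only factors $\SL_2$ occur, and all the traces lie in $\Q(\cos\frac{2\pi}7)$. Proposition \ref{p:field} gives both statements.
\end{proof}

\begin{remk}
To include the pairs omitted from Theorem \ref{t:explicit}, one needs a field of definition for a component produced by Theorem \ref{t:typeA}. The irreducibility of such varieties is the subject of the recent preprint \cite{Shu}, which we have not used.
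\end{remk}

\section{Tables}\label{s:tables}

Table \ref{tab:scott} belongs to the proof of Proposition \ref{p:negative}. Its last column gives the three terms on the left of (\ref{e:scott}). Table \ref{tab:typeA} is used in \S\S\ref{s:principal}--\ref{s:projective}. Its last column lists the $n\le j_0$ for which $(T,A_{n-1})$ is not in Table \ref{tab:main}.

\begin{table}[h]
\caption{Failures of Scott's inequality in type $A_{n-1}$}\label{tab:scott}
\centering
\small
\begin{tabular}{|c|l|l|l|c|c|l|l|}
\hline
$n$ & $A$ & $B$ & case & $U$ & $\dim U$ & $(t_1,t_2,t_3)$ & terms\\
\hline
4 & $[1]^2,[-1]^2$ & $\pm1,\pm i$ & $\epsilon^2=-1$ & $\Lambda^2$ & 6 & $(-1,-\epsilon^{-1},\epsilon)$ & $4,2,2$\\
 & & & $\epsilon^2=1$ & $S^2$ & 10 & $(1,\epsilon,\epsilon)$ & $6,3,3$\\
\hline
5 & $[1]^3,[-1]^2$ & $1,[-1]^2,\pm i$ & & $S^2$ & 15 & $(1,1,1)$ & $9,5,3$\\
\hline
6 & $[i]^3,[-i]^3$ & $[1]^2,[\omega]^2,[\bar\omega]^2$ & $\epsilon^3=1$ & $\Lambda^2$ & 15 & $(1,\epsilon^{-1},\epsilon)$ & $9,5,3$\\
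 & & & $\epsilon^3=-1$ & $S^2$ & 21 & $(-1,-\epsilon^{-1},\epsilon)$ & $12,7,4$\\
\hline
7 & $[1]^3,[-1]^4$ & $[1]^3,[\omega]^2,[\bar\omega]^2$ & & $S^2$ & 28 & $(1,1,1)$ & $16,10,4$\\
\hline
\end{tabular}
\end{table}

\begin{table}[h]
\caption{The number $j_0$ and the remaining dimensions $n$}\label{tab:typeA}
\centering
\begin{tabular}{|l|c|l|}
\hline
$(a,b,c)$ & $j_0$ & $n$\\
\hline
$(2,3,7)$ & 20 & $8\le n\le20$\\
$(2,3,8)$ & 14 & $7\le n\le14$\\
$(2,3,c)$, $c\ge9$ & 8 & $6\le n\le8$\\
$(2,4,5)$ & 14 & $6\le n\le14$\\
$(2,4,6)$ & 10 & $5\le n\le10$\\
$(2,4,c)$, $c\ge7$ & 6 & $4\le n\le6$\\
$(2,b,c)$, $b\ge5$ & 4 & $n=4$\\
$a\ge3$ & 2 & none\\
\hline
\end{tabular}
\end{table}

\end{document}
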